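\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qstn}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The Killip--Simon Theorem on Half of the Spectrum]{Discrete Schr\"odinger Operators Obey the Killip--Simon Theorem on Half of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the potential of a half-line discrete Schr\"odinger operator is square summable if and only if the conditions of Killip and Simon hold at negative energies, and also if and only if the quasi-Szeg\H{o} condition holds by itself. For decaying potentials, we find all finite unions of intervals on which these conditions force square summability. We also show that the only discrete Schr\"odinger operator which is bounded below by $-2$ and reflectionless on $[-2,0]$ is the free one, and we deduce a Denisov--Rakhmanov theorem. The interval $[-2,0]$ cannot be shortened.
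\end{abstract}

\maketitle

\section{Introduction and Main Results}

A real sequence $V$ determines a discrete Schr\"odinger operator (DSO)
\begin{align}
\label{eq:dso}
(Hu)_n = u_{n+1}+u_{n-1}+V_nu_n .
\end{align}
We write $H_V$ for this operator on $\ell^2(\bbZ)$ and $H_V^+$ for the operator on $\ell^2(\bbN)$, $\bbN=\{1,2,\dots\}$, with $u_0=0$. The spectral measure of $H^+_V$ and $\delta_1$ is denoted $d\mu=f\,dx+d\mu_s$. The set $\Sigma_{ac}=\{f>0\}$ is the essential support of the a.c.\ spectrum, and inclusions involving it are meant up to null sets.

Allowing variable off-diagonal entries in \eqref{eq:dso} gives the class of Jacobi operators. Every probability measure with compact infinite support is the spectral measure of a Jacobi operator, so in that class one part of the spectrum says nothing about another. DSOs are more rigid. VandenBoom \cite{VAN18} showed that the isospectral torus of a generic finite-gap set of capacity one contains no DSO; see also \cite{ACF23,HUR17}. Damanik, Hundertmark, Killip, and Simon \cite{DHKS03} proved that $\sigma_{ess}(H_V^+)=[-2,2]$ implies $V_n\to0$, and Remling \cite{REM11b} reached the same conclusion from $\Sigma_{ac}\supset[-2,2]$. For Jacobi operators, the Denisov--Rakhmanov theorem \cite{DEN04} needs both hypotheses. Damanik and Killip \cite{DK04} proved that a half-line DSO with finite spectrum outside $[-2,2]$ has no singular spectrum inside it.

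These results suggest that the spectral data of a DSO are redundant. A precise setting in which to measure the redundancy is the theorem of Killip and Simon. For a Borel set $A\subset\bbR$, put
\begin{align*}
S_A(V) := \int_{A\cap[-2,2]}\log^- f(x)\,\sqrt{4-x^2}\,dx\;+\sum_{E\in\sigma(H_V^+)\cap A,\ |E|>2}(|E|-2)^{3/2},
\end{align*}
where $\log^-=\max(-\log,0)$. Finiteness of the two terms for $A=\bbR$ is called the quasi-Szeg\H{o} condition and the Lieb--Thirring condition, respectively. Building on work of Deift and Killip \cite{DK99}, Killip and Simon \cite[Theorem 1]{KS03} characterized the Hilbert--Schmidt perturbations of the free Jacobi operator. For DSOs their theorem reads
\begin{align}
\label{eq:ks}
V\in\ell^2 \iff S_\bbR(V)<\infty .
\end{align}

\begin{qstn}
For which sets $A$ does $S_A(V)<\infty$ already imply $V\in\ell^2$?
\end{qstn}

The result in the title is that either half of the energy axis suffices.

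\begin{thm}
\label{thm:main}
For an arbitrary $V:\bbN\to\bbR$, the following are equivalent:
\begin{enumerate}
\item $\sum_n V_n^2<\infty$;
\item $\displaystyle\int_{-2}^0\log f(x)\sqrt{x+2}\,dx>-\infty$ and $\displaystyle\sum_{E\in\sigma(H_V^+),\ E<-2}|E+2|^{3/2}<\infty$;
\item $\displaystyle\int_{-2}^2\log f(x)\sqrt{4-x^2}\,dx>-\infty$.
\end{enumerate}
\end{thm}

Condition (2) involves only the restriction of $\mu$ to $(-\infty,0)$. Nevertheless, it implies that the a.c.\ spectrum fills $[0,2]$ and that the spectrum above $2$ is discrete and obeys the Lieb--Thirring condition. The equivalence of (1) and (3) is the easier part of the theorem, though we have not seen it stated. It is a converse to the Deift--Killip estimate and, like Szeg\H{o}'s theorem on the circle, it assumes nothing about the support or the singular part of $\mu$.

For decaying potentials and finite unions of intervals, we answer the question completely.

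\begin{thm}
\label{thm:sets}
Let $A\subset\bbR$ be a finite union of nondegenerate compact intervals. Every $V$ with $V_n\to0$ and $S_A(V)<\infty$ is square summable if and only if
\begin{align}
\label{eq:cover}
A\cup(-A)\supset[-2,2]\qquad\text{and}\qquad (A+2)\cup(A-2)\ \text{ is a neighborhood of }0 .
\end{align}
\end{thm}

\begin{rem}
To second order in $V$, the energies $\pm2\cos(\xi/2)$ both see the Fourier mode $\hat V(\xi)$, which explains the first condition in \eqref{eq:cover}. The second is needed to detect slowly varying potentials of either sign. Sum rules localized in energy are known from \cite{KIL02,NPVY05}, but continuous weights do not settle the matter. For a potential such as $(-1)^nn^{-\alpha}$, nearly all of $\sum V_n^2$ is carried by energies at which perturbation theory fails, and these may cluster at an endpoint of $A$. The main work is to determine on which side of the endpoint this mass falls.
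\end{rem}

The decay needed to pass from Theorem \ref{thm:sets} to Theorem \ref{thm:main} comes from a rigidity theorem for reflectionless operators. Recall that $H_V$ is reflectionless on a set $E$ if $\Re\langle\delta_n,(H_V-x-i0)^{-1}\delta_n\rangle=0$ for all $n$ and almost every $x\in E$.

\begin{thm}
\label{thm:borg}
Let $V:\bbZ\to\bbR$ be bounded. If $H_V\geq-2$ and $H_V$ is reflectionless on $[-2,0]$, then $V=0$.
\end{thm}

\begin{thm}
\label{thm:dr}
Let $V:\bbN\to\bbR$. If $\sigma_{ess}(H_V^+)\subset[-2,\infty)$ and $\Sigma_{ac}\supset[-2,0]$, then $V_n\to0$.
\end{thm}

The closest earlier results are those of Deift and Simon \cite{DS83} for ergodic potentials and of Remling \cite{REM11b}. They need no lower bound on the operator, but they require a reflectionless set of measure $4$.

Theorem \ref{thm:borg} also bears on the question in \cite{VAN18} of which isospectral tori contain a DSO. Let $\cJ(E)$ be the set of Jacobi operators which are reflectionless on a compact $E$ and have spectrum in $E$. If the lowest component of $E$ has length at least $2$, then $\cJ(E)$ contains no nonconstant DSO, whatever the number of gaps and whatever their frequencies.

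\begin{rem}
The endpoint $0$ is optimal in Theorems \ref{thm:main}, \ref{thm:borg}, and \ref{thm:dr}. For $r>1$, let $V$ alternate between $2r-2$ and $2/r-2$. The spectrum of $H_V$ is
\[
[-2,\,2/r-2]\cup[2r-2,\,2r+2/r-2].
\]
The operator $H_V$ is reflectionless on this set, $H_V^+\geq-2$, and $\log f$ is integrable over both bands. As $r\downarrow1$, the lower band exhausts $[-2,0)$. We do not know which other sets in Theorem \ref{thm:sets} allow the hypothesis $V_n\to0$ to be dropped.
\end{rem}

Section 2 recalls the facts we quote, introduces the measure behind the Killip--Simon sum rule, and states two inequalities for it. Section 3 derives the theorems from these inequalities. Sections 4 and 5 prove them.

\section{Background}

A right limit of $V:\bbN\to\bbR$ is a pointwise limit $W:\bbZ\to\bbR$ of translates $V_{\cdot+n_j}$ with $n_j\to\infty$. By Weyl's criterion, $\sigma(H_W)\subset\sigma_{ess}(H_V^+)$. We use the following known results.

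\begin{thm}
\label{thm:known}
Let $V:\bbN\to\bbR$, and suppose $\Sigma_{ac}$ has positive measure.
\begin{enumerate}
\item \cite{SS89} $V$ is bounded.
\item \cite[Theorem 1.4]{REM11a} $H_W$ is reflectionless on $\Sigma_{ac}$ for every right limit $W$ of $V$.
\item \cite{REM11b} If $\Sigma_{ac}\supset[-2,2]$, then $V_n\to0$.
\end{enumerate}
\end{thm}

Let $\bbC_\pm$ be the open half planes and $d$ the hyperbolic distance on either, with line element $|dq|/|\Im q|$. For $z\in\bbC_+$ write
\[
z=\lambda+\lambda^{-1},\quad |\lambda|<1,\qquad s=\lambda^{-1}-\lambda=\sqrt{z^2-4}.
\]
Given a bounded $V$ on $\bbZ$, let $u\ne0$ be a solution of $H_Vu=zu$ which is square summable at $-\infty$, and set $q_n=u_{n-1}/u_n$. Then $-q_n$ is the $m$-function of the restriction of $H_V$ to $(-\infty,n-1]$. Hence $q_n\in\bbC_-$, and
\begin{align}
\label{eq:ricc}
q_{n+1}=F_n(q_n),\qquad F_n(q):=\frac1{z-V_n-q}.
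\end{align}
For $V=0$ we have $q_n=\lambda$. If $H_V$ is reflectionless on an open interval $I$, then every $q_n$ extends to a holomorphic map from $\bbC_+\cup I\cup\bbC_-$ to $\bbC_-$; see \cite[Section 8.1]{TES00} and \cite[Section 1]{HMR16}. We write $T_{m,n}(x)$ for the transfer matrix taking $(u_m,u_{m-1})^\top$ to $(u_{n+1},u_n)^\top$ at energy $x$.

Suppose now that $V:\bbZ\to\bbR$ is finitely supported. Let $G_0=(H_0-z)^{-1}$, whose kernel is $-\lambda^{|n-m|}/s$, and let
\[
\Delta_V(z)=\det(1+VG_0).
\]
We recall some standard scattering theory \cite[Chapter 10]{TES00}. The function $\Delta_V$ is rational in $\lambda$. Its zeros off $[-2,2]$ are simple and are the eigenvalues of $H_V$. The solution equal to $\lambda^{-n}$ near $-\infty$ equals $\Delta_V\lambda^{-n}+\mathrm{const}\cdot\lambda^{n}$ near $+\infty$.

Let $x\in(-2,2)$, and let $V$ be supported in $[m,n]$. In the basis $(1,\lambda)^\top,(1,\bar\lambda)^\top$, the matrix $T_{m,n}(x)$ lies in $SU(1,1)$ and has diagonal entries of modulus $|\Delta_V(x)|$. It follows that
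\begin{gather}
\label{eq:cosh}
|\Delta_V(x)|=\cosh\tfrac12 d\big(F_n\circ\dots\circ F_m(\lambda),\lambda\big),\\
\label{eq:transfer}
\big|\log|\Delta_V(x)|-\log\|T_{m,n}(x)\|\big|\leq\log\frac{8}{\sqrt{4-x^2}} .
\end{gather}

Take the branch of $\log\Delta_V$ on $\bbC_+$ which vanishes at infinity, and define
\[
h_V(z)=s\log\Delta_V(z)+\sum_nV_n .
\]
Whenever $\|VG_0\|<1$,
\begin{align}
\label{eq:series}
h_V(z)=s\sum_{k\geq2}\frac{(-1)^{k-1}}k\tr(VG_0)^k .
\end{align}
With $\hat V(\xi)=\sum V_ne^{-in\xi}$, the term $k=2$ equals
\begin{align}
\label{eq:born}
h^{(2)}_V(z)=-\frac1{2s}\sum_{n,m}V_nV_m\lambda^{2|n-m|}=\frac12\int_{-\pi}^{\pi}\frac{z\,|\hat V(\xi)|^2}{4\cos^2(\xi/2)-z^2}\,\frac{d\xi}{2\pi}.
\end{align}
In particular $h_V(z)\sim-\|V\|_2^2/(2z)$ at infinity. Since $h_V$ has at worst logarithmic singularities on $\bbR$, Cauchy's formula gives
\begin{align}
\label{eq:sumrule}
h_V(z)=\int\frac{d\rho_V(x)}{x-z},\qquad \rho_V(\bbR)=\frac12\|V\|_2^2,
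\end{align}
where
\[
d\rho_V(x)=\begin{cases}\pi^{-1}\sqrt{4-x^2}\,\log|\Delta_V(x)|\,dx,&|x|<2,\\ \sqrt{x^2-4}\;n_V(x)\,dx,&|x|>2.\end{cases}
\]
Here $n_V(x)$ counts the eigenvalues of $H_V$ beyond $x$, that is, above $x$ if $x>2$ and below $x$ if $x<-2$. The second identity in \eqref{eq:sumrule} is the whole-line form of the sum rule of \cite{DK99,KS03}. The measure $\rho_V$ is positive by \eqref{eq:cosh}. Conjugation by $(-1)^n$ shows that
\begin{align}
\label{eq:flip}
\rho_{-V}(A)=\rho_V(-A).
\end{align}

The next lemma, a standard consequence of the methods of \cite{DK99,KS03}, relates $S_A$ to these measures.

\begin{lem}
\label{lem:trunc}
Let $V:\bbN\to\bbR$ tend to $0$, and let $A$ be a finite union of nondegenerate compact intervals. Fix $n_0\geq1$, and let $V^N:\bbZ\to\bbR$ equal $V$ on $[n_0,N]$ and $0$ elsewhere. Then $S_A(V)<\infty$ if and only if $\sup_N\rho_{V^N}(A)<\infty$.
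\end{lem}

\begin{proof}
We treat $A\cap[-2,2]$ first. Let $dw=\chi_{A\cap[-2,2]}\sqrt{4-x^2}\,dx$. By \eqref{eq:transfer}, we must show that $\int\log^-f\,dw<\infty$ if and only if $\int\log\|T_{1,N}\|\,dw$ is bounded in $N$.

Up to sign, the entries of $T_{1,N}$ are orthonormal polynomials for $\mu$ and for the spectral measure of the shifted potential $V_{\cdot+1}$. The latter has a.c.\ density $f/|m|^2$, where $m$ is the Borel transform of $\mu$, and $\log^+|m|$ is locally integrable. If $p$ is an orthonormal polynomial for a measure with a.c.\ density $g$, then $2\log^+|p|\leq p^2g+\log^-g$ and $\int p^2g\,dx\leq1$. This proves one implication. For the other, Carmona's formula \cite{CAR83,SIM07} says that the probability measures $\pi^{-1}\|T_{1,N}(x)(1,0)^\top\|^{-2}dx$ converge weakly to $\mu$. The functional $\mu\mapsto\int\log f\,dw$ is weakly upper semicontinuous \cite[Section 5]{KS03}, and the implication follows.

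Next let $n^+(x)$ count the eigenvalues of $H_V^+$ beyond $x$. The restriction to $[n_0,N]$ is a compression of both $H_V^+$ and $H_{V^N}$. Deleting two sites from $H_{V^N}$ leaves this block and two free half-lines. By the min-max principle,
\[
n_{V^N}(x)\leq n^+(x)+2,\qquad n^+(x)\leq\liminf_{N\to\infty}n_{V^N}(x)+n_0 .
\]
So $\rho_{V^N}(A\setminus[-2,2])$ is bounded if and only if $\int_{A\setminus[-2,2]}n^+(x)\sqrt{x^2-4}\,dx<\infty$. For small $\delta$, each of $(2,2+\delta)$ and $(-2-\delta,-2)$ is either contained in $A$ or disjoint from it. The last condition is therefore equivalent to convergence of the sum in $S_A(V)$.
\end{proof}

Our theorems rest on two new inequalities, which say that certain sets carry a fixed proportion of $\rho_V$. The first concerns potentials which are small in the supremum norm, with no restriction on their $\ell^2$ norm.

\begin{prop}
\label{pr:small}
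Let $A$ be a finite union of nondegenerate compact intervals satisfying \eqref{eq:cover}. There are $\eta,C>0$ such that
\[
\|V\|_2^2\leq C\rho_V(A)
\]
for every finitely supported $V$ with $\|V\|_\infty\leq\eta$.
\end{prop}

The second requires no smallness.

\begin{prop}
\label{pr:large}
Let $r:\bbZ\to(0,\infty)$ equal $1$ outside a finite set, and let $V_n=r_n+r_{n-1}^{-1}-2$. Then
\[
\|V\|_2^2\leq6\,(\|V\|_\infty+4)^2\int_{-2}^0\frac{\log|\Delta_V(x)|}{\sqrt{x+2}}\,dx .
\]
\end{prop}

\section{Proofs of the Main Theorems}

We begin with the rigidity theorem, for which we apply Proposition \ref{pr:large} twice.

\begin{proof}[Proof of Theorem \ref{thm:borg}]
Since $H_V\geq-2$, the equation $\psi_{n+1}+\psi_{n-1}=(V_n+2)\psi_n$ has a positive solution \cite[Section 2.3]{TES00}. Put $r_n=\psi_{n+1}/\psi_n$. Then $V_n=r_n+r_{n-1}^{-1}-2$, so $r$ and $1/r$ are bounded.

Replace $r_n$ by $1$ for $n\notin[-N,N-1]$, and let $V^N$ be the resulting potential. It vanishes for $|n|>N$ and agrees with $V$ for $|n|<N$. At the two remaining sites,
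\[
V^N_{-N}=V_{-N}+\alpha_N,\quad V^N_N=\beta_N,\qquad\text{where}\quad \alpha_N=1-r_{-N-1}^{-1},\quad\beta_N=r_{N-1}^{-1}-1 .
\]
Let $q_n$ be the functions in \eqref{eq:ricc} for $V$. Both they and $\lambda$ extend to holomorphic maps from $\Omega=\bbC_+\cup(-2,0)\cup\bbC_-$ to $\bbC_-$.

Fix $x\in(-2,0)$. The maps \eqref{eq:ricc} for $V^N$ are then hyperbolic isometries. Those at the sites $-N,\dots,N-1$ together carry $q_{-N}-\alpha_N$ to $q_N$. The one at the site $N$ carries $\lambda-\beta_N$ to $\lambda$. By \eqref{eq:cosh} and the triangle inequality,
\begin{align}
\label{eq:ends}
2\log|\Delta_{V^N}(x)|\leq d\big(q_{-N}(x)-\alpha_N,\lambda(x)\big)+d\big(q_N(x)+\beta_N,\lambda(x)\big).
\end{align}
The values of $q_{-N}-\alpha_N$ and $q_N+\beta_N$ at $z=i$ stay in a compact subset of $\bbC_-$. By the Schwarz--Pick lemma, the right side of \eqref{eq:ends} is at most $C+4d_\Omega(x,i)$, where $d_\Omega$ is the hyperbolic distance of $\Omega$. This bound grows only logarithmically as $x$ tends to $-2$ or $0$, so it is integrable against $(x+2)^{-1/2}dx$. Proposition \ref{pr:large} now bounds $\|V^N\|_2$ uniformly in $N$, and therefore $V\in\ell^2(\bbZ)$.

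In particular, $V_n\to0$ as $|n|\to\infty$. Any limit of the sequences $\psi_{n+\cdot}/\psi_n$ as $|n|\to\infty$ is thus a positive affine function on $\bbZ$, hence constant. So $r_n\to1$, and $\alpha_N,\beta_N\to0$. Moreover, $q_{\pm N}\to\lambda$ on $\bbC_+$ by strong resolvent convergence, and then on $\Omega$ by normality. The right side of \eqref{eq:ends} therefore tends to $0$ for each $x$. Dominated convergence and Proposition \ref{pr:large} give $\|V^N\|_2\to0$, so $V=0$.
\end{proof}

The passage to the half-line follows Remling's proof of the Denisov--Rakhmanov theorem \cite{REM11a}.

\begin{proof}[Proof of Theorem \ref{thm:dr}]
By Theorem \ref{thm:known}, $V$ is bounded and each of its right limits satisfies the hypotheses of Theorem \ref{thm:borg}. A bounded sequence whose only right limit is $0$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Assume \eqref{eq:cover}, and suppose $V_n\to0$ and $S_A(V)<\infty$. Choose $n_0$ so that $|V_n|\leq\eta$ for $n\geq n_0$, with $\eta$ as in Proposition \ref{pr:small}. That proposition and Lemma \ref{lem:trunc} show that $\sum_{n=n_0}^NV_n^2$ is bounded in $N$.

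For the converse we give a counterexample for each way in which \eqref{eq:cover} can fail. We use Lemma \ref{lem:trunc} with $n_0=1$.

\emph{Suppose $A\cup(-A)\not\supset[-2,2]$.} Choose $\xi_0\in(0,\pi)$ with $x_0=2\cos(\xi_0/2)\notin A\cup(-A)$, and let $V_n=n^{-1/2}\cos n\xi_0$. Then $V\in\ell^3\setminus\ell^2$. The polynomial $P(x)=(x^2-x_0^2)^2$ is nonnegative and is bounded away from zero on $A$.

The moments of $\rho_{V^N}$ are read off from the expansion of \eqref{eq:series} in powers of $1/z$. Finitely many $k$ contribute to each moment. The $k$th term contributes the sum over $n$ of a fixed homogeneous polynomial of degree $k$ in finitely many of the values $V^N_{n+i}$. Using \eqref{eq:born} for $k=2$, we obtain
\[
\int P\,d\rho_{V^N}=\frac12\sum_n\big(V^N_{n+1}+V^N_{n-1}-2\cos\xi_0\,V^N_n\big)^2+O\big(\|V\|_3^3\big).
\]
This is bounded in $N$, because $V_{n+1}+V_{n-1}-2\cos\xi_0\,V_n=O(n^{-3/2})$. Hence $S_A(V)<\infty$.

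\emph{Suppose $(A+2)\cup(A-2)$ is not a neighborhood of $0$.} Since $S_{-A}(-V)=S_A(V)$, we may assume that this set misses $(0,\delta)$ for some $\delta\in(0,1)$. Thus $A$ misses $(-2,-2+\delta)$ and $(2,2+\delta)$. Let $V_n=\frac\delta2n^{-1/2}$, so that $V\notin\ell^2$. The measure $\rho_{V^N}$ is supported in $[-2,2+\delta/2]$, so it suffices to bound $\rho_{V^N}([-2+\delta,2])$.

For $x\in[-2+\delta,2)$ we have $2-|x-V_n|\geq g:=\min(2-x,\delta/2)$. For a real solution $u$ at energy $x$, set
\[
\tau_n=u_n^2-(x-V_n)u_nu_{n-1}+u_{n-1}^2=u_{n+1}^2-(x-V_n)u_{n+1}u_n+u_n^2\geq\frac g2(u_n^2+u_{n+1}^2).
\]
Then $\tau_{n+1}=\tau_n+(V_{n+1}-V_n)u_nu_{n+1}\leq\tau_n(1+|V_{n+1}-V_n|/g)$. As $V$ is monotone, $\log\|T_{1,N}(x)\|\leq C/g$ for all $N$. This is integrable against $\sqrt{4-x^2}\,dx$, so \eqref{eq:transfer} gives the required bound. Hence $S_A(V)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
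By \eqref{eq:ks}, (1) implies (2) and (3).

If (2) holds, the spectrum below $-2$ consists of isolated simple eigenvalues, and $\Sigma_{ac}\supset[-2,0]$. So $V_n\to0$ by Theorem \ref{thm:dr}, and Theorem \ref{thm:sets} with $A=[-3,0]$ gives (1).

If (3) holds, then $V_n\to0$ by Theorem \ref{thm:known}, and Theorem \ref{thm:sets} with $A=[-2,2]$ gives (1).
\end{proof}

\section{Sum Rules of Small Potentials are Asymptotically Even}

The goal of this section is Proposition \ref{pr:small}.

Consider nonzero finitely supported potentials $V^j$ with $\eta_j=\|V^j\|_\infty\to0$. Define probability measures on $\bbR$ and on $\bbR/2\pi\bbZ$ by
\[
\varrho_j=\frac{2\rho_{V^j}}{\|V^j\|_2^2},\qquad d\nu_j=\frac{|\hat V^j(\xi)|^2}{\|V^j\|_2^2}\,\frac{d\xi}{2\pi}.
\]
Assume that $\nu_j\to\nu$ weakly, and put $\theta=\nu(\{0\})$.

\begin{prop}
\label{pr:even}
In this situation:
\begin{enumerate}
\item $\varrho_j$ converges weakly to an even probability measure $\varrho$ with $\varrho(\{2\})=\varrho(\{-2\})=\theta/2$.
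\item $\limsup_j\varrho_j(\bbR\setminus[-2,2])\leq\theta/2$.
\item If $\theta=0$, then $\varrho_j(I)-\varrho_j(-I)\to0$ for every interval $I$.
\end{enumerate}
\end{prop}

The point of (3) is that $\varrho$ may have atoms at the endpoints of $I$.

We usually omit the index $j$. To separate the low frequencies of $V$, fix $\ell\geq1$ and put
\[
U_n=\frac1\ell\sum_{i=0}^{\ell-1}V_{n-i},\qquad W_n=\sum_{i=0}^{\ell-1}\Big(1-\frac{i+1}\ell\Big)V_{n-i}.
\]
Then
\begin{align}
\label{eq:split}
V_n=U_n+W_n-W_{n-1},\qquad\|W\|_\infty\leq\ell\eta,\qquad\|W\|_2\leq\ell\|V\|_2 .
\end{align}
The Fourier multiplier taking $V$ to $U$ is continuous, is bounded by $1$, and tends pointwise to $\chi_{\{0\}}$ as $\ell\to\infty$. Thus
\begin{align}
\label{eq:theta}
\lim_{\ell\to\infty}\lim_{j\to\infty}\frac{\|U\|_2^2}{\|V\|_2^2}=\theta .
\end{align}
Decompositions of this kind are used to study bound states in \cite{DK04,DR07}.

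\begin{proof}[Proof of Proposition \ref{pr:even} (1) and (2)]
If $t=\Im z\geq2\eta$, then $|\tr(VG_0)^k|\leq\|V\|_2^2\,\eta^{k-2}t^{-k}$ for $k\geq2$. So \eqref{eq:series} gives
\begin{align}
\label{eq:bornerror}
|h_V(z)-h_V^{(2)}(z)|\leq|s|\,\eta\,t^{-3}\|V\|_2^2 .
\end{align}
By \eqref{eq:born}, the Borel transforms of $\varrho_j$ converge on $\bbC_+$ to that of
\[
\varrho=\frac12\int\big(\delta_{2\cos(\xi/2)}+\delta_{-2\cos(\xi/2)}\big)\,d\nu(\xi).
\]
This proves (1).

For (2) we compare with the continuum. After conjugation by $(-1)^n$, the quadratic form of $H_V+2$ on real sequences is
\[
Q(u)=\sum_n(u_{n+1}-u_n)^2+\sum_nU_nu_n^2-\sum_nW_n(u_{n+1}^2-u_n^2).
\]
Let $\phi$ be the piecewise linear interpolation of $u$, and let $I_n=\int_n^{n+1}\phi^2$. Both $|u_{n+1}^2-u_n^2|$ and $|u_n^2-I_n|$ are at most $\int_n^{n+1}|(\phi^2)'|\leq2|u_{n+1}-u_n|\sqrt{I_n}$. For $0<\e<1$ it follows that
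\[
Q(u)\geq(1-\e)\int(\phi')^2+\int v\phi^2,\qquad v:=U_n-\e^{-1}(|U_n|+|W_n|)^2\ \text{ on }[n,n+1).
\]
Also $\int\phi^2\leq\|u\|_2^2$. The sharp Lieb--Thirring inequality \cite{LT76} states that $\tr(-\partial^2+v)_-^{3/2}\leq\frac3{16}\int v_-^2$. By the min-max principle and \eqref{eq:split}, the eigenvalues $E<-2$ of $H_V$ therefore satisfy
\[
\sum|E+2|^{3/2}\leq\frac{3}{16\sqrt{1-\e}}\Big(\|U_-\|_2+4\e^{-1}\ell^2\eta\|V\|_2\Big)^2 .
\]
Now $\rho_V((-\infty,-2))\leq\frac23\sqrt{4+\eta}\,\sum|E+2|^{3/2}$. Add the same estimate for $-V$, and use $\|U_-\|_2^2+\|U_+\|_2^2=\|U\|_2^2$. This gives
\[
\limsup_{j\to\infty}\varrho_j(\bbR\setminus[-2,2])\leq\frac1{2\sqrt{1-\e}}\lim_{j\to\infty}\frac{\|U\|_2^2}{\|V\|_2^2}.
\]
Letting $\e\to0$ and $\ell\to\infty$ proves (2).
\end{proof}

For (3) we must compare $h_V$ with $h_{-V}$ all the way down to the real axis. Fix $x_0\in(-2,2)$ and let $z=x_0+it$. Below, the constants $C,c>0$ and those implied by $O(\cdot)$ depend only on $x_0$, and $\eta$ is small in terms of $x_0$. We have $\Im\lambda^{-1}\geq c$ for all $t>0$. For $0<t\leq1$ we also have $c\leq|s|\leq C$, and $\omega:=\lambda^2$ satisfies $|\omega|\leq e^{-ct}$.

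Let $u$ be the solution equal to $\lambda^{-n}$ near $-\infty$. Define $\alpha_n,\beta_n$ by $u_k=\alpha_n\lambda^{-k}+\beta_n\lambda^k$ for $k=n-1,n$, and put $\zeta_n=\lambda^{2n}\beta_n/\alpha_n$. In terms of \eqref{eq:ricc},
\begin{align}
\label{eq:zeta}
1+\zeta_n=\frac{s}{\lambda^{-1}-q_n}.
\end{align}
As $q_n\in\bbC_-$, the denominator has modulus at least $c$. So $\zeta_n$ is well defined, and $|\zeta_n|\leq C$ for $t\leq1$. With $\gamma_n=V_n/s$, variation of constants gives
\begin{align}
\label{eq:rec}
\alpha_{n+1}=\alpha_n\big(1-\gamma_n(1+\zeta_n)\big),\qquad\zeta_{n+1}=\omega\Big(\zeta_n+\frac{\gamma_n(1+\zeta_n)^2}{1-\gamma_n(1+\zeta_n)}\Big).
\end{align}
Since $|\gamma_n(1+\zeta_n)|\leq C\eta$ for all $t>0$, we have $\log\Delta_V=\sum_n\log(1-\gamma_n(1+\zeta_n))$ with principal logarithms. Hence $h_V=-\sum V_n\zeta_n+O(\|V\|_2^2)$ for $t\leq1$.

Let $\zeta^\pm_n$ correspond to $\pm V$, and set $Z_n=\zeta^+_n+\zeta^-_n$ and $Y_n=\zeta_n^+-\zeta_n^-$. For $0<t\leq1$ we conclude that
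\begin{align}
\label{eq:hdiff}
|h_V(z)-h_{-V}(z)|\leq\sum_n|V_n||Z_n|+C\|V\|_2^2 .
\end{align}
In the same range, \eqref{eq:rec} gives
\begin{align}
\label{eq:ZY}
Z_{n+1}=\omega\big(Z_n+\gamma_nY_n(2+Z_n)\big)+O(V_n^2),\qquad Y_{n+1}=\omega Y_n+O(|V_n|).
\end{align}
We estimate $Z_n$ by the one-sided maximal function $V^*_n=\sup_{k\geq1}\frac1k\sum_{i=1}^k|V_{n-i}|$.

\begin{lem}
\label{lem:max}
For every $\e>0$ there is a constant $C_\e$, depending only on $\e$ and $x_0$, such that for all $n$ and $\ell$,
\[
\int_0^1|Z_n(x_0+it)|\,dt\leq\e V_n^*+C_\e\big(U^*_n+\ell\eta V_n^*\big).
\]
\end{lem}

\begin{proof}
Take $n=0$ and write $M=V_0^*$. If $M=0$ then $Z_0=0$, so assume $M>0$. Summation by parts shows that, for $k\geq0$ and $0<t\leq1$,
\begin{align}
\label{eq:abel}
\sum_{i>k}e^{-ct(i-k)}|V_{-i}|\leq CM(k+t^{-1}).
\end{align}
Let $K>1$. We divide $(0,1]$ into three ranges of $t$.

\emph{The range $t<M/K$.} Since $|Z_0|\leq C$, this range contributes at most $CM/K$.

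\emph{The range $t>KM$.} By \eqref{eq:ZY} and \eqref{eq:abel}, $|Y_{-i}|\leq CM(i+t^{-1})$. Also $|V_{-i}|\leq Mi$. The first equation in \eqref{eq:ZY} then gives
\[
|Z_0|\leq CM\sum_{i\geq1}e^{-cti}(i+t^{-1})|V_{-i}|\leq\frac{CM}t\sum_{i\geq1}e^{-cti/2}|V_{-i}|\leq\frac{CM^2}{t^2}.
\]
This range also contributes at most $CM/K$.

\emph{The range $M/K\leq t\leq KM$.} Let $B>1$ and $k=\lceil B/t\rceil$. Then
\[
\sum_{i=1}^k|V_{-i}|\leq kM\leq\Lambda:=(B+1)K .
\]
We first remove the potential to the left of $-k$. At a point $q\in\bbC_-$ with $y=|\Im q|$, the map $F_n$ shrinks the hyperbolic metric by the factor $y/(y+t)$, and $|\Im F_n(q)|\leq1/y$. In any two consecutive steps we thus have $y\leq1$ at least once. A composition of two such maps is therefore a contraction with ratio at most $(1+t)^{-1}$.

Moreover, $d(F_n(\lambda),\lambda)=d(\lambda^{-1}-V_n,\lambda^{-1})\leq C|V_n|$. So the points $F_{-1}\circ\dots\circ F_{-i}(\lambda)$ and $F_{-1}\circ\dots\circ F_{-i+1}(\lambda)$ are at distance at most $Ce^{-cti}|V_{-i}|$. By \eqref{eq:zeta}, $\zeta_0$ is a bounded holomorphic function of $q_0\in\bbC_-$, so it is Lipschitz with respect to $d$. It follows that setting $V=0$ to the left of $-k$ changes $\zeta_0^\pm$, and hence $Z_0$, by at most
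\begin{align}
\label{eq:cut}
C\sum_{i>k}e^{-cti}|V_{-i}|\leq Ce^{-ctk}M(k+t^{-1})\leq CK(B+2)e^{-cB}.
\end{align}

Let $\tilde Z,\tilde Y$ belong to the truncated potential. They vanish at $-k$ and satisfy \eqref{eq:ZY} from there on. For $-k<m\leq0$,
\[
\tilde Z_m=\frac2s\sum_{i=-k}^{m-1}V_i\,\omega^{m-i}\tilde Y_i+O\Big(\sum_{i=-k}^{m-1}|V_i|\big(|\tilde Z_i|+\eta\big)\Big).
\]
By the second equation in \eqref{eq:ZY}, the sequence $i\mapsto\omega^{m-i}\tilde Y_i$ on $[-k,m-1]$ starts at $0$ and has total variation at most $C\Lambda$. Summing by parts, the first sum is at most $C\Lambda\Gamma$ in modulus, where $\Gamma$ is the maximum of $|\sum_{i\in I}V_i|$ over subintervals $I$ of $[-k,-1]$. By \eqref{eq:split},
\[
\Gamma\leq kU_0^*+2\ell\eta\leq\Lambda U_0^*/M+2\ell\eta .
\]
The discrete Gronwall inequality now gives
\[
|\tilde Z_0|\leq C\Lambda e^{C\Lambda}(\Gamma+\eta)\leq C_{B,K}\big(U_0^*/M+\ell\eta\big).
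\]

The third range has length at most $KM$. Adding the three contributions and using \eqref{eq:cut},
\[
\int_0^1|Z_0|\,dt\leq CM\big(K^{-1}+K^2(B+2)e^{-cB}\big)+KC_{B,K}\big(U_0^*+\ell\eta M\big).
\]
Choose $K$ large and then $B$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:even} (3)]
The measures $\varrho_j$ have no atoms, so it suffices to treat $I=(x_0,\infty)$. If $|x_0|\geq2$, then $\varrho(\{\pm x_0\})=0$ and the claim follows from (1).

Let $|x_0|<2$. The measures $\rho_{\pm V}$ have equal total mass, and $\int_0^\infty y(y^2+t^2)^{-1}dt=\frac\pi2\operatorname{sgn}y$. Therefore \eqref{eq:sumrule} and \eqref{eq:flip} give
\[
\rho_V(I)-\rho_V(-I)=\frac1\pi\int_0^\infty\Re\,(h_V-h_{-V})(x_0+it)\,dt .
\]
Fix $\e\in(0,1)$. Since $h_V^{(2)}=h_{-V}^{(2)}$ and $|s|\leq C(1+t)$, the bound \eqref{eq:bornerror} shows that the range $t\geq\e$ contributes at most $C\e^{-2}\eta\|V\|_2^2$ once $2\eta\leq\e$.

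For $t\leq\e$, use \eqref{eq:hdiff}, Lemma \ref{lem:max}, the Cauchy--Schwarz inequality, and the Hardy--Littlewood maximal inequality on $\ell^2(\bbZ)$. This range contributes at most
\[
C\e\|V\|_2^2+CC_\e\big(\|U\|_2\|V\|_2+\ell\eta\|V\|_2^2\big).
\]
Divide by $\|V\|_2^2$. Let $j\to\infty$, then $\ell\to\infty$, and then $\e\to0$. By \eqref{eq:theta} with $\theta=0$, both contributions vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:small}]
If the proposition fails, there are potentials $V^j$ as above with $\varrho_j(A)\to0$. Passing to a subsequence, we may assume that $\nu_j$ converges.

By the first condition in \eqref{eq:cover}, $A$ contains $[-2,-2+\delta]$ or $[2-\delta,2]$ for some $\delta>0$. By \eqref{eq:flip} we may assume the former. After decreasing $\delta$, the second condition shows that $A$ also contains $[-2-\delta,-2]$ or $[2-\delta,2]$.

In the first case, $A$ is a neighborhood of $-2$, so $\theta/2=\varrho(\{-2\})\leq\liminf_j\varrho_j(A)=0$. In the second case, parts (1) and (2) of Proposition \ref{pr:even} give
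\[
\theta\leq\liminf_j\varrho_j(\{|x|>2-\delta\})=\liminf_j\varrho_j(\{|x|>2\})\leq\theta/2 .
\]
So $\theta=0$ in both cases. Part (3) now gives $\varrho_j(-A)\to0$, and part (2) gives $\varrho_j(\bbR\setminus[-2,2])\to0$. But $A$, $-A$, and $\bbR\setminus[-2,2]$ cover $\bbR$, while each $\varrho_j$ is a probability measure. This is a contradiction.
\end{proof}

\section{Sum Rules of Factorized Operators are Controlled by Their Lower Half}

It remains to establish Proposition \ref{pr:large}. We use the single commutation method \cite[Chapter 11]{TES00}. The observation special to DSOs is that the commuted operator has nonnegative diagonal, so it dominates an operator with symmetric spectrum.

Let $r$ and $V$ be as in Proposition \ref{pr:large}, and define $(Du)_n=r_n^{1/2}u_n+r_n^{-1/2}u_{n+1}$. Direct computation gives
\begin{align}
\label{eq:factor}
D^*D-2=H_V,\qquad DD^*-2=J+b .
\end{align}
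Here $J$ is the Jacobi operator with zero diagonal and off-diagonal entries $(r_{n+1}/r_n)^{1/2}$, and $b$ is multiplication by
\[
b_n=r_n+r_n^{-1}-2\geq0 .
\]

\begin{lem}
\label{lem:mirror}
$\Im\log\Delta_V(it)\geq0$ for all $t>0$.
\end{lem}

\begin{proof}
For $0\leq\tau\leq1$, the operator $J+\tau b$ is a self-adjoint finite-rank perturbation of $H_0$. Let
\[
\Phi_\tau(z)=\det\big((J+\tau b-z)(H_0-z)^{-1}\big).
\]
This function has no zeros in $\bbC_+$, and we take the logarithm which vanishes at infinity.

We claim that $\Phi_1=\Delta_V$. For $k\geq1$, the operator $(D^*D)^k-(DD^*)^k$ is the commutator of $D^*$ and $D(D^*D)^{k-1}$. These two operators are finite-rank perturbations of translation-invariant operators, which commute with each other. So the commutator has finite rank and trace zero. By \eqref{eq:factor}, $\tr(H_V^k-H_0^k)=\tr((J+b)^k-H_0^k)$ for all $k$. For large $z$ we have $\log\Delta_V=-\sum_kk^{-1}z^{-k}\tr(H_V^k-H_0^k)$, and similarly for $\Phi_1$. The claim follows.

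Conjugation by $(-1)^n$ changes the signs of $J$ and $H_0$. Hence $\Phi_0(it)=\Phi_0(-it)=\overline{\Phi_0(it)}$. Being real, nonzero, and convergent to $1$ as $t\to\infty$, this function satisfies $\Im\log\Phi_0(it)=0$. Finally,
\[
\partial_\tau\Im\log\Phi_\tau(it)=\sum_nb_n\Im\langle\delta_n,(J+\tau b-it)^{-1}\delta_n\rangle\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:large}]
Put $R=\|V\|_\infty+4$. By \eqref{eq:factor}, $H_V\geq-2$, so $\rho_V$ is supported in $[-2,R-2]$. Since $\Delta_V$ is rational in $\lambda$, we have $s\log\Delta_V(z)\to0$ as $z\uparrow-2$. Monotone convergence in \eqref{eq:sumrule} gives
\[
\sum_nV_n=\int\frac{d\rho_V(x)}{x+2}.
\]
At $z=it$ we have $s=i\sqrt{t^2+4}$, so Lemma \ref{lem:mirror} says that $\Re h_V(it)\leq\sum_nV_n$. In other words,
\[
\int\Big(\frac x{x^2+t^2}-\frac1{x+2}\Big)d\rho_V(x)\leq0,\qquad t>0 .
\]
Averaging over $t\in(0,1)$ yields
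\[
\int\kappa\,d\rho_V\leq0,\qquad\kappa(x):=\arctan\frac1x-\frac1{x+2}.
\]
For $0<x\leq R-2$, the inequality $\arctan(1/x)\geq1/(x+1)$ gives $\kappa(x)\geq R^{-2}$. For $-2<x<0$, we have $|\kappa(x)|\leq(\pi+1)/(x+2)$ and $1\leq2/(x+2)$. Therefore
\[
\frac12\|V\|_2^2=\rho_V(\bbR)\leq\big(2+(\pi+1)R^2\big)\int_{-2}^0\frac{d\rho_V(x)}{x+2}\leq\frac2\pi\big(2+(\pi+1)R^2\big)\int_{-2}^0\frac{\log|\Delta_V(x)|}{\sqrt{x+2}}\,dx .
\]
Since $R\geq4$, the last constant is at most $3R^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF23} A. Arroyo, F. Castro, and J. Fillman, \emph{On the number of closed gaps of discrete periodic one-dimensional operators}, arXiv:2308.12373.

\bibitem{CAR83} R. Carmona, \emph{One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types}, J. Funct. Anal. \textbf{51} (1983).

\bibitem{DHKS03} D. Damanik, D. Hundertmark, R. Killip, and B. Simon, \emph{Variational estimates for discrete Schr\"odinger operators with potentials of indefinite sign}, Comm. Math. Phys. \textbf{238} (2003).

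\bibitem{DK04} D. Damanik and R. Killip, \emph{Half-line Schr\"odinger operators with no bound states}, Acta Math. \textbf{193} (2004).

\bibitem{DR07} D. Damanik and C. Remling, \emph{Schr\"odinger operators with many bound states}, Duke Math. J. \textbf{136} (2007).

\bibitem{DK99} P. Deift and R. Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999).

\bibitem{DS83} P. Deift and B. Simon, \emph{Almost periodic Schr\"odinger operators. III. The absolutely continuous spectrum in one dimension}, Comm. Math. Phys. \textbf{90} (1983).

\bibitem{DEN04} S. Denisov, \emph{On Rakhmanov's theorem for Jacobi matrices}, Proc. Amer. Math. Soc. \textbf{132} (2004).

\bibitem{HUR17} I. Hur, \emph{The $m$-functions of discrete Schr\"odinger operators are sparse compared to those for Jacobi operators}, arXiv:1703.03494.

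\bibitem{HMR16} I. Hur, M. McBride, and C. Remling, \emph{The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{KIL02} R. Killip, \emph{Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum}, Int. Math. Res. Not. (2002).

\bibitem{KS03} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003).

\bibitem{LT76} E. H. Lieb and W. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton Univ. Press, 1976.

\bibitem{NPVY05} F. Nazarov, F. Peherstorfer, A. Volberg, and P. Yuditskii, \emph{On generalized sum rules for Jacobi matrices}, Int. Math. Res. Not. (2005).

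\bibitem{REM11a} C. Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174} (2011).

\bibitem{REM11b} C. Remling, \emph{Uniqueness of reflectionless Jacobi matrices and the Denisov--Rakhmanov theorem}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem{SIM07} B. Simon, \emph{Orthogonal polynomials with exponentially decaying recursion coefficients}, in: Probability and Mathematical Physics, CRM Proc. Lecture Notes \textbf{42}, Amer. Math. Soc., 2007.

\bibitem{SS89} B. Simon and T. Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. \textbf{125} (1989).

\bibitem{TES00} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Math. Surveys Monogr. \textbf{72}, Amer. Math. Soc., 2000.

\bibitem{VAN18} T. VandenBoom, \emph{Reflectionless discrete Schr\"odinger operators are spectrally atypical}, Comm. Math. Phys. \textbf{359} (2018).

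\end{thebibliography}

\end{document}
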